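\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[lem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Uc}{\mathcal U}
\newcommand{\dd}{\mathsf d}
\newcommand{\LB}{\operatorname{LB}}
\newcommand{\Div}{\operatorname{Div}}
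\newcommand{\dv}{\operatorname{div}}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Breakdown of the Lenard--Balescu equation]{A second dispersion relation and the breakdown of the Lenard--Balescu equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lenard--Balescu equation is expected to describe, on the timescale $N$, the relaxation of $N$ mean-field particles on the torus from any Penrose-stable homogeneous state. We show that Penrose stability is not enough: dynamical screening enters the principal part of the collision operator and can make it backward parabolic. We identify the dispersion relation that decides this. For large data with algebraic tails, the equation is locally well-posed if this relation has no root in the closed right half-plane, and ill-posed if it has a root in the open one. Moreover, for every smooth potential that does not split off a one-dimensional system, there is an open set of smooth Penrose-stable data whose generic element launches no solution with H\"older continuous gradient on any time interval. For such data the Lenard--Balescu limit cannot hold in this class.
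\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
Let $N$ classical particles move on $\T^d=\R^d/\Z^d$, $d\ge2$, under a smooth even pair potential $V$ with mean-field scaling,
\begin{equation}\label{eq:newton}
\dot x_j=v_j,\qquad\dot v_j=-\frac1N\sum_{l\ne j}\nabla V(x_j-x_l),
\end{equation}
and let their initial states be independent, with uniform positions and with velocity density~$f^\circ$. Such a distribution is stationary for the Vlasov equation, so the law $f_N^t$ of the velocity of a particle changes only through correlations. Guernsey, Lenard, and Balescu~\cite{Guernsey,Lenard,Balescu} predicted that, if $f^\circ$ is linearly stable, then $f_N^{Nt}$ converges to the solution of
\begin{equation}\label{eq:LB}
\partial_tf=\LB(f):=\nabla\cdot\sum_{k\in2\pi\Z^d\setminus\{0\}}\pi\widehat V(k)^2\,k\otimes k\int_{\R^d}\frac{\delta(k\cdot(v-v_*))}{|\eps(k,k\cdot v)|^2}\,(f_*\nabla f-f\nabla_*f_*)\,dv_*,
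\end{equation}
where $f_*=f(v_*)$ and where screening is encoded in the dispersion function
\[\eps(k,k\cdot v):=1+\widehat V(k)\int_{\R^d}\frac{k\cdot\nabla f(v_*)}{k\cdot(v-v_*)-i0}\,dv_*.\]

Justifying this prediction is a central open problem of kinetic theory. Duerinckx~\cite{D} proved sharp bounds on correlations and deduced, for small positive definite $V$, that $N\partial_tf_N^t$ converges to $\LB(f^\circ)$ at times $1\ll t\ll(\log N)^{1-\delta}$. Near equilibrium, Duerinckx and Saint-Raymond~\cite{DSR} reached a small power of $N$. The timescale $N$ has been attained for a truncated hierarchy~\cite{DLB} and for a tagged particle in an ideal gas~\cite{BLB}. Three obstacles to a full derivation are singled out in~\cite{D,DSR}: correlation bounds up to time $N$, plasma echoes, and the well-posedness of~\eqref{eq:LB} itself.

The last question has been studied in infinite volume, where the sum over $k$ becomes an integral. After Strain's linear analysis~\cite{Strain}, Duerinckx and Winter~\cite{DW} showed that screening can then be treated as a perturbation of the Landau operator, and obtained global solutions near equilibrium and local solutions away from it; see~\cite{JN} for a spatially inhomogeneous version. This suggests that~\eqref{eq:LB} is parabolic as long as $\eps$ does not vanish.

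We show that this is false for the equation~\eqref{eq:LB} attached to the particle system~\eqref{eq:newton}. The function $\eps$ has the regularity of the derivative of a marginal of $f$, and on the torus no integration over directions smooths it out. Screening therefore acts at top order, and its sign is governed by a second dispersion relation.

\subsection{Main results}
Let $E$ consist of one unit vector on each line $\R k$ with $k\ne0$ and $\widehat V(k)\ne0$. We assume throughout that
\begin{equation}\label{eq:H}\tag{H}
\text{$E$ is not empty, and no element of $E$ is orthogonal to all the others.}
\end{equation}
This fails only if $V$ is constant or if~\eqref{eq:newton} splits off an autonomous one-dimensional system. Let $\Pi_ef(u)$ be the integral of $f$ over the hyperplane $\Sigma_e(u):=\{e\cdot v=u\}$, and set
\[p_e:=\Pi_ef,\qquad\zeta_e(u):=\int_\R\frac{p_e'(u')\,du'}{u-u'-i0},\qquad A_e(\zeta):=\pi\sum_{k\in\R e}\frac{|k|\widehat V(k)^2}{|1+\widehat V(k)\zeta|^2}.\]
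We view functions of $u$ as functions of $v$ through $u=e\cdot v$, and write $\partial_e:=e\cdot\nabla$. Then~\eqref{eq:LB} reads
\begin{equation}\label{eq:LB2}
\partial_tf=\sum_{e\in E}\partial_eF_e(f),\qquad F_e(f):=a_eJ_e,\qquad a_e:=A_e(\zeta_e),\qquad J_e:=p_e\partial_ef-p_e'f.
\end{equation}

Fix any $\kappa\ge d+1$ and let $w(v):=\jb v^{-\kappa}$. Let $X^\sigma$ be the space of functions $f$ such that $f/w$ belongs to the H\"older space $C_b^\sigma(\R^d)$, and let $X^\infty:=\bigcap_\sigma X^\sigma$, with its Fr\'echet topology. A probability density $f\in X^\infty$ is \emph{admissible} if $\inf f/w>0$ and if it is Penrose-stable: $|1+\widehat V(k)\zeta_e(z)|$ is bounded away from zero for $e\in E$, $k\in\R e\setminus\{0\}$, and $\Im z\le0$, where $\zeta_e$ is extended holomorphically. Admissible data form a Baire space.

A \emph{solution} on $[0,T]$ is a weakly continuous distributional solution of~\eqref{eq:LB2} such that, for some $\alpha\in(0,1)$ and $M<\infty$,
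\begin{equation}\label{eq:class}
\|f^t\|_{X^{1+\alpha}}\le M\quad\text{and}\quad|\eps|\ge\tfrac1M\qquad\text{for }0\le t\le T.
\end{equation}
This is little more than what is needed to define $\eps$ pointwise. With $\nu_e:=A_e(0)$, $W(u):=\jb u^{d-1-\kappa}$, and $W_e(v):=W(e\cdot v)$, the natural energy norms are
\begin{gather*}
\|h\|^2:=\int\frac{|h|^2}w,\qquad\|h\|_\Ec^2:=\|h\|^2+\sum_e\nu_e\int W_e\frac{|\partial_eh|^2}w,\\
\|h\|_{Y_T}^2:=\sup_{t\le T}\|h^t\|^2+\int_0^T\|h^t\|_\Ec^2\,dt.
\end{gather*}
We call the equation \emph{well-posed} at an admissible $f_0$ if there are $T,\alpha,M$ such that all admissible data in a neighborhood of $f_0$ have solutions satisfying~\eqref{eq:class} and
\begin{equation}\label{eq:lip}
\|f_1-f_2\|_{Y_T}\le M\|f_1^\circ-f_2^\circ\|.
\end{equation}

Consider a perturbation $h(t,y)\exp(i\xi u)$, where $v=ue+y$, $y\in e^\perp$, and $\xi\gg1$. To leading order it obeys $\partial_th=-\xi^2(D_eh-b_e\int h\,dy)$, with
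\[D_e:=\sum_{e'\in E}(e\cdot e')^2a_{e'}p_{e'},\qquad b_e:=a_ef-c_eJ_e,\qquad c_e:=-2\pi i\,(\partial_{\bar\zeta}A_e)(\zeta_e).\]
The term $c_eJ_e$ is the response of the screening. Solutions proportional to $\exp(\lambda\xi^2t)$ correspond to zeros of the \emph{second dispersion function}
\begin{equation}\label{eq:Gamma}
\Gamma_e(u,\lambda):=1-\int_{\Sigma_e(u)}\frac{a_ef-c_eJ_e}{\lambda+D_e},\qquad u\in\R,\quad\Re\lambda\ge0.
\end{equation}
Apart from the borderline case of purely imaginary zeros, this function decides well-posedness. No smallness is assumed.

\begin{theor}[Criterion for well-posedness]\label{th:crit}
Let $f_0$ be admissible, and let $\Gamma_e$ be computed at~$f_0$.
\begin{enumerate}[(i)]
\item If $\Gamma_e(u,\lambda)\ne0$ for all $e\in E$, $u\in\R$, and $\Re\lambda\ge0$, then~\eqref{eq:LB} is well-posed at~$f_0$. The solutions are unique, remain admissible, and are bounded in every $X^\sigma$.
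\item If some $\Gamma_e$ has a zero with $\Re\lambda>0$, then~\eqref{eq:LB} is not well-posed at $f_0$.
\end{enumerate}
\end{theor}

Our main result is that existence itself fails, even if one goes down from $C^\infty$ data to $C^{1+\alpha}$ solutions. Let $\Uc$ be the set of admissible data for which there are $e_*\in E$ and $u_0\in\R$ such that
\begin{enumerate}[$\bullet$]
\item $\Gamma_{e_*}(u_0,\cdot)$ has a zero with $\Re\lambda>0$ and none with $\Re\lambda=0$;
\item for $e\ne e_*$, the function $\Gamma_e$ has no zero.
\end{enumerate}

\begin{theor}[Generic nonexistence]\label{th:non}
The set $\Uc$ is open. The data in $\Uc$ that have a solution on $[0,T]$ for some $T>0$ form a meager subset of $\Uc$.
\end{theor}

\begin{rems}$ $
\begin{enumerate}[(i)]
\item\emph{Scope.} We do not derive~\eqref{eq:LB} from~\eqref{eq:newton}. That problem remains open under the condition of Theorem~\ref{th:crit}(i), which holds for instance at high temperature (Section~\ref{sec:ex}). Algebraic tails, of arbitrarily high order, are used to control the degeneracy of the diffusion at infinity. We do not exclude solutions outside the class~\eqref{eq:class}, such as the oscillating ones known for forward-backward heat equations~\cite{Hollig}.
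\item\emph{Related ideas.} A Penrose-type condition also decides well-posedness for singular Vlasov equations~\cite{HKR,HKN}. Deducing nonexistence from a gain of regularity at the initial time is a classical idea; see~\cite{Kich} for backward diffusion and~\cite{Metivier,LMX} for microlocal versions. The difficulty here is that only one mode is unstable, in one direction and on part of velocity space, while it is coupled nonlocally to infinitely many degenerate diffusions with rough coefficients. Lemma~\ref{lem:garding} is a lattice substitute for the coercivity of the linearized Landau operator, cf.~\cite{Guo}.
\end{enumerate}
\end{rems}

\subsection{Applications}

\subsubsection{Failure of the Lenard--Balescu limit}
The obstruction is present for every potential, however weak.

\begin{cor}\label{cor:fail}
For every $V$ satisfying~\eqref{eq:H}, there are data as in Theorem~\ref{th:crit}(i), and each of them is a limit of elements of $\Uc$ in $X^\sigma$ for all $\sigma<1$. In particular, $\Uc$ is a nonempty open set of smooth Penrose-stable data. For generic $f^\circ\in\Uc$, there is no $T>0$ and no subsequence along which $(f_N^{Nt})_{0\le t\le T}$ converges to a solution of~\eqref{eq:LB} in the class~\eqref{eq:class}.
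\end{cor}

\subsubsection{A radially decreasing example}
The data constructed for Corollary~\ref{cor:fail} have a steep layer. Ill-posedness also occurs for repulsive interactions and radially decreasing data, the standard example of a stable plasma.

\begin{cor}\label{cor:rad}
Let $d=2$, $\kappa=3$, and $f_0(v)=\frac1{2\pi}\jb v^{-3}$. Let $k,k'\in2\pi\Z^2$ be neither parallel nor orthogonal, let $\widehat V(\pm k)=\omega^2$ and $\widehat V(\pm k')=4\omega^2$, and let $\widehat V$ vanish elsewhere. Then $f_0$ is admissible, and for all large $\omega$ the equation~\eqref{eq:LB} is not well-posed at $f_0$.
\end{cor}

\subsection*{Plan of the article}
Section~\ref{sec:lin} treats the linearized operator. The two parts of Theorem~\ref{th:crit} are proved in Sections~\ref{sec:wp} and~\ref{sec:ill}, Theorem~\ref{th:non} in Section~\ref{sec:non}, and the corollaries in Section~\ref{sec:ex}.

\subsection*{Notation}
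\begin{enumerate}[$\bullet$]
\item Unless stated otherwise, $p_e,a_e,b_e,c_e,J_e,D_e,\Gamma_e$ refer to a fixed admissible datum $f_0$. Constants in $C,\lesssim,\simeq$ may depend on $V,\kappa,f_0$, and subscripts show further dependence. For a perturbation $h$ we write $q_e:=\Pi_eh$.
\item $\Hc$ and $\Ec$ are the completions of $C_c^\infty(\R^d)$ for $\|\cdot\|$ and $\|\cdot\|_\Ec$. The dual $\Ec^*$ is taken with $\Hc$ as pivot space. Note that $X^1\subset\Ec$.
\item Hats on functions of $u$ denote the Fourier transform, with frequency $\xi$, and $P_\pm$ is the projection on $\pm\xi>0$. Thus $\zeta_e=2\pi iP_-p_e'$.
\item $n_e$ is the length of the shortest nonzero vector of $2\pi\Z^d\cap\R e$, and $\mu_e$ is the maximum of $|\widehat V|$ over such nonzero vectors. Both $\mu_e$ and $\nu_e$ decay faster than any power of $n_e$.
\item $\jb v:=(1+|v|^2)^{1/2}$, and $\dd_zg:=g(\cdot+z)-g$ is the finite difference.
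\end{enumerate}

\section{The linearized operator}\label{sec:lin}
The linearization of~\eqref{eq:LB2} at $f_0$ is $\Lc h=\sum_e\partial_eF_e'h$, where
\begin{equation}\label{eq:Fprime}
F_e'h=\big(a_ep_e\partial_eh-b_eP_+q_e'-\overline{b_e}P_-q_e'\big)+a_e\big(q_e\partial_ef_0-p_e'h\big).
\end{equation}
We denote by $\Ac$ the principal part, given by the first bracket. Let $E_*$ be the set of directions~$e$ for which $\Gamma_e$ has a zero, and let $\Lc',\Ac'$ be obtained from $\Lc,\Ac$ by setting $c_e=0$ for $e\in E_*$. We allow for a viscosity $s\ge0$, and define $\Ec_s$ by $\|h\|_{\Ec_s}^2:=\|h\|_\Ec^2+s\|\nabla h\|^2$.

\begin{prop}\label{prop:lin}
Let $0\le s\le1$ and $T\le1$. For $h^0\in\Hc$ and $G\in L^2(0,T;\Ec_s^*)$, the problem $\partial_th=(\Lc'+s\Delta)h+G$ has a unique solution in $L^2(0,T;\Ec_s)$. It is continuous in $\Hc$ and, uniformly in $s$ and $T$,
\[\|h\|_{L^\infty\Hc}+\|h\|_{L^2\Ec_s}\lesssim\|h^0\|+\|G\|_{L^2\Ec_s^*}.\]
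\end{prop}

\subsection{Preliminary bounds}
Since $\Pi_ew$ is a constant multiple of $W$, we have, uniformly in $e$,
\[f_0\simeq w,\qquad p_e\simeq W,\qquad a_e\simeq\nu_e,\qquad|c_e|\lesssim\mu_e\nu_e,\qquad|J_e|\lesssim W_ew,\]
and derivatives obey the same upper bounds. Define
\[U_e[h]:=\Big(\frac hw,\frac{\partial_eh}w,\frac{q_e}W,\frac{q_e'}W,P_-q_e'\Big),\]
and, for a family $R=(R_e)_e$ of functions of $v$,
\[\tn R^2:=\sum_e\nu_e\int|R_e|^2W_ew,\qquad\Div R:=\sum_e\partial_e(\nu_eW_ewR_e).\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:basic}
\|q_e\|_{L^2}\lesssim\|h\|,\qquad\sum_e\nu_e\|q_e'\|_{L^2}^2+\tn{U[h]}^2\lesssim\|h\|_\Ec^2,\qquad\|\Div R\|_{\Ec^*}\lesssim\tn R.
\end{equation}
Hence $\Lc:\Ec\to\Ec^*$ and $\Lc-\Ac:\Hc\to\Ec^*$ are bounded. Every $G\in\Ec_s^*$ can be written as $G_0+\dv G_1$ with $\|G_0\|+\|G_1\|\lesssim\|G\|_{\Ec_s^*}$, uniformly for bounded $s$. As the symbol of $P_\pm\partial_u$ is Lipschitz,
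\begin{equation}\label{eq:comm}
\|[\chi,P_\pm\partial_u]\|_{L^2\to L^2}\lesssim\int|\xi||\widehat\chi(\xi)|\,d\xi.
\end{equation}

The sine of the angle between distinct lattice directions $e,e'$ is $\gtrsim1/(n_en_{e'})$, and so is $|e\cdot e'|$ unless it vanishes. By~\eqref{eq:H}, we can assign to each $e$ a \emph{partner} $\tilde e\ne e$ in $E$ with $e\cdot\tilde e\ne0$. Partners can be taken in a finite set: outside a finite subset of $E$ with the same span as $E$, choose them in that subset.

\begin{lem}\label{lem:gamma}
There is $\gamma_0>0$ such that, for all $e$ and $u$,
\[\int_{\Sigma_e(u)}\frac{a_ef_0}{D_e}\le1-\gamma_0,\qquad\int_{\Sigma_e(u)}\frac{|c_eJ_e|}{D_e}\lesssim\mu_e\int_{\Sigma_e(u)}|\partial_ef_0|\lesssim\mu_eW(u).\]
\end{lem}

\begin{proof}
Write $D_e=a_ep_e+D_e^\flat$. The first integral equals $1-\int_{\Sigma_e(u)}(f_0/p_e)(D_e^\flat/D_e)$. The set $|y|\le\jb u$ carries a fixed fraction of the probability density $f_0/p_e$, and on this set
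\[D_e^\flat\ge(e\cdot\tilde e)^2a_{\tilde e}p_{\tilde e}\gtrsim n_e^{-2}W(u)\gtrsim a_ep_e.\]
This proves the first bound. The second follows from $D_e\ge a_ep_e$.
\end{proof}

As $|\lambda+D_e|\ge D_e$, the lemma shows that $|\Gamma_e|\ge\gamma_0$ if $c_e$ is replaced by $0$. It also shows that $|\Gamma_e|\ge\gamma_0/2$, except for finitely many $e$ and bounded $(u,\lambda)$. Moreover, $\Gamma_e$ depends continuously on $f_0\in X^2$, uniformly in $(e,u,\lambda)$. By Hurwitz's theorem, $\Uc$ is open.

\subsection{A G\r{a}rding inequality}
The operator is coercive, except through finitely many marginals on a bounded interval. We use the scalar product $(h,h')=\int h\overline{h'}/f_0$ on $\Hc$.

\begin{lem}\label{lem:garding}
There are a finite set $E_0\subset E$ and $R_0,c>0$ such that, for all $h\in\Ec$,
\[-\Re(\Lc'h,h)\ge c\|h\|_\Ec^2-C\|h\|^2-C\sum_{e\in E_0}\|q_e'\|_{L^2(-R_0,R_0)}^2.\]
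\end{lem}

\begin{proof}
We may take $h\in C_c^\infty$. Set $\varrho_e:=\partial_eh-f_0q_e'/p_e$, so that $\Pi_e\varrho_e=0$, and $I_e:=\int W_e|\varrho_e|^2/w$. The proof has two steps.

\step1 Proof that
\begin{equation}\label{eq:korn}
\|h\|_\Ec^2\lesssim\|h\|^2+\sum_e\nu_eI_e.
\end{equation}
It suffices to bound $\sum_e\nu_e\|q_e'\|_{L^2}^2$ by the right-hand side. Let $\phi:=\jb u/\jb v$ on $\Sigma=\Sigma_e(u)$. Then $\int_\Sigma\phi f_0/p_e\simeq1$, and so
\[|q_e'(u)|\lesssim\int_\Sigma|\varrho_e|+\Big|\int_\Sigma\phi\,\partial_eh\Big|.\]
The vector $z:=\tilde e-(e\cdot\tilde e)e$ is tangent to $\Sigma$, and
\[(e\cdot\tilde e)\,\partial_eh=\varrho_{\tilde e}-z\cdot\nabla h+\frac{f_0}{p_{\tilde e}}\,|z|^{-2}z\cdot\nabla\big(q_{\tilde e}(\tilde e\cdot v)\big).\]
Integrating by parts along $\Sigma$, we get
\[\Big|\int_\Sigma\phi\,\partial_eh\Big|\lesssim n_e^2\int_\Sigma\phi\Big(|\varrho_{\tilde e}|+|h|+\frac w{W_{\tilde e}}|q_{\tilde e}|\Big).\]
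Now $\int_\Sigma\phi^2w/W_{\tilde e}\le\jb u^2\int_\Sigma\jb v^{-d-1}\lesssim1$. The Cauchy--Schwarz inequality and an integration in $u$ yield $\|q_e'\|_{L^2}^2\lesssim I_e+n_e^4(I_{\tilde e}+\|h\|^2)$. Since $\sum_e\nu_en_e^4<\infty$ and there are finitely many partners,~\eqref{eq:korn} follows.

\step2 Conclusion.\\
The principal part of $F_e'h$ is $a_ep_e\varrho_e+J_e(c_eP_++\overline{c_e}P_-)q_e'$. We pair it with $\partial_e\bar h/f_0$; all other contributions to $(\Lc'h,h)$ are $O(\|h\|\|h\|_\Ec)$. As $\Pi_e\varrho_e=0$, the first term gives $\int a_ep_e|\varrho_e|^2/f_0\simeq\nu_eI_e$. The sum over $e$ of the second is at most
\[C\|h\|_\Ec\Big(\sum_{e,\pm}\nu_e\mu_e^2\|WP_\pm q_e'\|_{L^2}^2\Big)^{1/2}\lesssim\|h\|_\Ec\Big(\|h\|^2+\sum_e\nu_e\|\mu_eWq_e'\|_{L^2}^2\Big)^{1/2},\]
where we used~\eqref{eq:comm}. The factor $\mu_eW(u)$ is as small as we wish outside finitely many $e$ and a bounded interval, and we conclude by~\eqref{eq:basic} and~\eqref{eq:korn}.
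\end{proof}

\subsection{Freezing the coefficients on a hyperplane}
Fix $e\in E$ and $u_0$, and write $v=ue+y$. Constants now also depend on $e$ and on upper bounds for $|u_0|$ and $s$. Let $\Kc:=L^2(e^\perp,\jb y^\kappa dy)\subset L^1(e^\perp)$, and let $\Kc^{-1}$ be the Hilbert space of distributions $S+\dv_yS'$ with $S,S'\in\Kc$. It pairs with $W^{1,\infty}(e^\perp)$. Let $D,b^+$ be the restrictions of $D_e,b_e$ to $u=u_0$, let $b^-:=\overline{b^+}$, and define
\[\widehat{\Ac^0H}:=-\xi^2\Big((D+s)\widehat H-b^\pm\int\widehat H\,dy\Big)\qquad\text{for }\pm\xi>0.\]

\begin{lem}\label{lem:freeze}
Let $\chi=\chi(u)$ be smooth and supported in $|u-u_0|\le\rho\le1$, with $|\chi|\le1$. For $h\in\Ec_s$ and $G\in\Ec_s^*$,
\[\chi\big((\Ac+s\Delta)h+G\big)=\Ac^0(\chi h)+\partial_uS_1+S_0,\]
where, in the norm of $L^2(\R;\Kc^{-1})$,
\[\|S_1\|\le C\rho\|h\|_{\Ec_s}+C_\chi\big(\|h\|+\|G\|_{\Ec_s^*}\big),\qquad\|S_0\|\le C_\chi\big(\|h\|_{\Ec_s}+\|G\|_{\Ec_s^*}\big).\]
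The same holds if any of the $b_{e'}$ are replaced by $a_{e'}f_0$ or by $0$.
\end{lem}

\begin{proof}
If $\mathbf F$ is a vector field in $\Hc$, then $\chi\dv\mathbf F-\partial_u(\chi\,e\cdot\mathbf F)$ has norm at most $C_\chi\|\mathbf F\|$ in $L^2(\R;\Kc^{-1})$. This takes care of $G$ and $S_0$. It remains to examine $\chi\,e\cdot\mathbf F$ for the flux $\mathbf F$ of $\Ac+s\Delta$. There are three kinds of terms.

In $a_{e'}p_{e'}\partial_{e'}h$, freezing the coefficient at $u_0$ costs $C\rho\,\nu_{e'}W_{e'}|\partial_{e'}h|$. Next, $\partial_{e'}-(e\cdot e')\partial_u$ is a derivative in $y$, which costs $C\nu_{e'}\|h\|$ in $L^2(\R;\Kc^{-1})$. These terms and the viscosity thus produce $(D+s)\partial_u(\chi h)$, with errors allowed in $S_1$.

In $b_eP_+q_e'$, freezing $b_e$ costs $C\rho\|q_e'\|_{L^2}$, and commuting $\chi$ costs $C_\chi\|h\|$ by~\eqref{eq:comm}. The term with $P_-$ is the same.

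Finally, for $e'\ne e$, choose $z\in e^\perp$ with $z\cdot e'=1$ and $|z|\lesssim n_{e'}$. Then $P_\pm q_{e'}'=z\cdot\nabla_y(P_\pm q_{e'})$. The norm of $\chi b_{e'}P_\pm q_{e'}'$ is therefore $\lesssim\nu_{e'}n_{e'}\|h\|$, which is summable in $e'$.
\end{proof}

The frozen problem is explicit. If $\Re\Lambda\ge0$ and $(\Lambda+\xi^2(D+s))\phi-\xi^2b^\pm\int\phi=S$, then
\begin{equation}\label{eq:key}
\Gamma^\pm\Big(s+\frac\Lambda{\xi^2}\Big)\int\phi\,dy=\Big\langle S,\frac1{\Lambda+\xi^2(D+s)}\Big\rangle=O\Big(\frac{\|S\|_{\Kc^{-1}}}{|\Lambda|+\xi^2}\Big),
\end{equation}
where $\Gamma^+(\lambda):=\Gamma_e(u_0,\lambda)$ and $\Gamma^-(\lambda):=\overline{\Gamma^+(\bar\lambda)}$. The bound holds as $D\simeq1$ and $|\nabla D|\lesssim1$.

\subsection{Proof of Proposition~\ref{prop:lin}}
Fix $s_0\ge1$ so large that $\Lambda-\Lc'-s_0\Delta$ is coercive on $\Ec_{s_0}$ for large $\Re\Lambda$. Let $0\le s\le s_0$, $\Re\Lambda\ge0$, and $(\Lambda-\Lc'-s\Delta)h=G$ with $h\in\Ec_s$.

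The dispersion functions of $\Ac'$ are bounded away from zero. For $e\in E_0$ and $|u_0|\le R_0$, we apply Lemma~\ref{lem:freeze}, and we use~\eqref{eq:key} for $|\xi|\ge\Xi$ and~\eqref{eq:basic} for $|\xi|\le\Xi$. This gives
\[\|(\chi q_e)'\|_{L^2}\le\big(C\rho+C_\chi\Xi^{-1}\big)\|h\|_{\Ec_s}+C_{\chi,\Xi}\big(\|h\|+\|G\|_{\Ec_s^*}\big).\]
Cover $[-R_0,R_0]$ by $O(1/\rho)$ sets $\{\chi=1\}$ and sum the squares. The total coefficient of $\|h\|_{\Ec_s}^2$ is $C\rho+C_\rho\Xi^{-2}$, which is small if we choose first $\rho$ and then $\Xi$. Testing the equation with $h$ and using Lemma~\ref{lem:garding}, we find $\Lambda_0$ such that
\[\|h\|_{\Ec_s}\lesssim\|G\|_{\Ec_s^*}\qquad\text{for }\Re\Lambda\ge\Lambda_0,\quad0\le s\le s_0.\]
The operator $\Lambda-\Lc'-s\Delta:\Ec_s\to\Ec_s^*$ is onto for $s=s_0$ by the Lax--Milgram theorem, for $0<s<s_0$ by the method of continuity, and for $s=0$ by a weak limit.

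Its inverse is bounded and holomorphic on a half-plane. The Paley--Wiener theorem thus gives the result for $h^0=0$, including causality and hence uniqueness on $[0,T]$. General $h^0$ and the bound in $L^\infty\Hc$ follow because $\Hc$ is the trace space of $L^2\Ec_s\cap H^1\Ec_s^*$.\qed

\section{Local well-posedness}\label{sec:wp}
We first establish three lemmas on the nonlinear equation. They are stated at low regularity because they will also serve for Theorem~\ref{th:non}.

\subsection{Propagation of regularity}
For $0<\beta<1$, the boundedness of the Hilbert transform from $C_b^\beta\cap L^2$ to $C_b^\beta$ gives $\|U_e[g]\|_{C_b^\beta}\lesssim_\beta\|g\|_{X^{1+\beta}}$. The flux $F_e(f_0+g)$ equals $\nu_eW_ew$ times a function of $(v,U_e[g])$ that is smooth for small $|U_e[g]|$, with bounds uniform in $e$. In particular, if $\sup_e\|U_e[f_i-f_0]\|_{L^\infty}\le\delta\ll1$ for $i=1,2$, then
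\begin{equation}\label{eq:diff}
\|\LB(f_1)-\LB(f_2)-\Lc(f_1-f_2)\|_{\Ec^*}\lesssim\delta\|f_1-f_2\|_\Ec.
\end{equation}

\begin{lem}\label{lem:time}
A solution satisfying~\eqref{eq:class} obeys $\|f^t-f^{t'}\|_{X^{1+\alpha/2}}\le C_{\alpha,M}|t-t'|^{\alpha/8}$.
\end{lem}

\begin{proof}
The flux is bounded by $Cw$. Mollifying at scale $\ell\le1$ gives $\|f^t-f^{t'}\|_{X^0}\lesssim\ell+|t-t'|/\ell$. Optimize in $\ell$ and interpolate with~\eqref{eq:class}.
\end{proof}

\begin{lem}[Chain rule for differences]\label{lem:chain}
Let $\|g\|_{X^{1+\beta}}\le\delta$, with $\delta$ small depending on $f_0,\beta$. Let $m\ge2$, $|z|=1$, $\rho\le1/C_m$, $0<r\le\rho/C_m$, and $h:=\dd_{rz}^mg$. Then
\[\dd_{rz}^m\big(F_e(f_0+g)\big)=F_e'h+\nu_eW_ewR_e,\]
where, for every segment $I$ of length $\rho$ parallel to $z$, with concentric triple $3I$,
\[\|R_e\|_{L^2(I)}\le(C\delta+C_m\rho^\beta)\|U_e[h]\|_{L^2(3I)}+C_m(r/\rho)^m\rho^{1/2}.\]
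The constants depend on $\beta$, but not on $e,z,I$.
\end{lem}

\begin{proof}
Let $Z:3I\to\R^n$ satisfy $|Z-Z_0|\le\vartheta\le1$, and let $\Phi$ be smooth on the ball of radius $C_m\vartheta$ about $Z_0$. We claim that
\begin{equation}\label{eq:moser}
\|\dd_r^m\Phi(Z)-\Phi'(Z_0)\dd_r^mZ\|_{L^2(I)}\le C_{m,\Phi}\,\vartheta\big(\|\dd_r^mZ\|_{L^2(3I)}+(r/\rho)^m\rho^{1/2}\big).
\end{equation}
With $r^m\partial^m$ in place of $\dd_r^m$, this is a rescaling of Moser's inequality $\|\Psi(Z)\|_{H^m}\lesssim\|Z\|_{L^\infty}\|Z\|_{H^m}$ on the unit interval, valid for bounded $Z$ when $\Psi(0)=\Psi'(0)=0$.

To pass to differences, fix a grid $x+r\Z$ and glue the Lagrange polynomials of $Z$ at $m$ consecutive nodes by a smooth partition of unity at scale $r$. The resulting function $\tilde Z$ agrees with $Z$ on the grid, and $|\tilde Z-Z_0|\le C_m\vartheta$. The construction is linear, local, and reproduces polynomials of degree less than $m$. Hence $r^m|\tilde Z^{(m)}|$ is bounded by $C_m$ times the sum of $|\dd_r^mZ|$ over $C_m$ nearby nodes. Conversely, $|\dd_r^m\phi(x)|^2\le C_mr^{2m-1}\int_x^{x+mr}|\phi^{(m)}|^2$ for any smooth $\phi$. Applying Moser's inequality to $\tilde Z$ on $2I$ and averaging over $x\in[0,r]$ proves~\eqref{eq:moser}.

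Let $v_0$ be the center of $I$. Take for $Z$ the vector formed by $v-v_0$ and by $U_e[g]$ with the weights $w,W$ frozen at $v_0$, and let $Z_0:=Z(v_0)$. Then $\vartheta\lesssim\rho^\beta$. The component $v-v_0$ is annihilated by $\dd_{rz}^m$. The remaining components of $\Phi'(Z_0)$ differ from the normalized coefficients of $F_e'$ on $I$ by $O(\delta+\rho)$, and the lemma follows.
\end{proof}

The next lemma shows that unstable directions do not obstruct regularity along the hyperplanes normal to them.

\begin{lem}\label{lem:reg}
Given $\beta\in(0,1)$, there is $\delta_1>0$ with the following property. Let $f=f_0+g$ solve $\partial_tf=\LB(f)+s\Delta f$ on $[0,T]$, with $s,T\le1$ and $\sup_t\|g^t\|_{X^{1+\beta}}\le\delta_1$. Then, for all unit vectors $z$ orthogonal to $E_*$, all $m\ge2$, and $|r|\le1/C_m$,
\[\|\dd_{rz}^mg\|_{Y_T}\le C\|\dd_{rz}^mg^0\|+C_m|r|^m.\]
\end{lem}

\begin{proof}
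The function $h=\dd_{rz}^mg$ has $\Pi_eh=0$ for $e\in E_*$, so $\Lc h=\Lc'h$. Therefore
\[\partial_th=(\Lc'+s\Delta)h+\Div R+s\,\dd_{rz}^m\Delta f_0.\]
Integrating Lemma~\ref{lem:chain} over all segments gives $\tn R\le(C\delta_1+C_m\rho^\beta)\|h\|_\Ec+C_m(|r|/\rho)^m$. Apply Proposition~\ref{prop:lin}, and choose $\delta_1$ and then $\rho=\rho(m)$ small enough to absorb the first term.
\end{proof}

\subsection{Proof of Theorem~\ref{th:crit}(i)}
Here $E_*$ is empty. Let $B$ be the closed ball of small radius $\delta$ about $f_0$ in $X^2$. By~\eqref{eq:diff}, Proposition~\ref{prop:lin} holds uniformly for the linearizations at all points of $B$, and solutions with values in $B$ satisfy~\eqref{eq:lip}. By Lemma~\ref{lem:time} and a continuity argument, such a solution is also unique in the class~\eqref{eq:class}. It remains to construct one for admissible $f^\circ$ with $\|f^\circ-f_0\|_{X^2}\le\delta/4$.

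\step1 Viscous solutions.\\
Fix $s\in(0,1]$. Let $\Hc^m$ be the Sobolev space built on $\Hc$, and write $\|\cdot\|_m$ for its norm. Let $\mathbf N(g)$ be the nonlinear remainder in the expansion of the flux at $f^\circ+g$. Each product in $F_e$ has only one factor that is not a function of $e\cdot v$. The one-dimensional Sobolev inequality therefore gives, for $g_1,g_2$ small in $\Hc^{10}$,
\[\|\mathbf N(g_1)-\mathbf N(g_2)\|_{10}\lesssim\sum_{i=1,2}\big(\|g_i\|_{10}\|g_1-g_2\|_{11}+\|g_i\|_{11}\|g_1-g_2\|_{10}\big).\]
Proposition~\ref{prop:lin} extends to derivatives by difference quotients, since the coefficients are smooth. A contraction in a small ball of $C_t\Hc^{10}\cap L_t^2\Hc^{11}$ then solves $\partial_tf=\LB(f)+s\Delta f$, for a time that depends only on $s$ and on finitely many norms of $f^\circ$. The ratio $f/w$ solves a linear uniformly parabolic equation whose coefficients are bounded in $C_b^6$. Hence $f$ is bounded in $X^4$, and Lipschitz in time with values in $X^2$.

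\step2 Uniform bounds.\\
As long as $f^t\in B$ and $t\le1$, Lemma~\ref{lem:reg} with $z=e$ and $r\to0$ bounds $\Pi_ef^t$ in every $H^m(\R)$, uniformly in $e$ and $s$. The coefficients of the linear equation for $f/w$ are thus bounded with all their derivatives, and its diffusion matrix is nonnegative. We use Oleinik's estimate~\cite[Theorem~3.2.4]{SV}: for such an equation and $n\ge2$, the $C_b^n$ norm of the solution is bounded in terms of the $C_b^n$ norms of the datum and of the coefficients, regardless of ellipticity.

So $f^t$ is bounded in every $X^n$, and $\|\partial_tf\|_{X^2}\le C$ with $C$ depending on finitely many norms of $f^\circ$ but not on $s$. Step~1 can therefore be iterated up to a time $T\simeq\delta/C$ without leaving $B$, and we let $s\to0$ by compactness. Mass is conserved, and the other conditions of admissibility hold on $B$.\qed

\section{Ill-posedness}\label{sec:ill}
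Assume that $\Gamma_e(u_0,\lambda_0)=0$ with $\Re\lambda_0>0$. We use the notation of Lemma~\ref{lem:freeze}, with $s=0$. The unstable component of a function $H(u,y)$ at high frequency is measured by
\[\Qc_r(H):=\bigg(\int_{1/(2r)}^\infty\Big|\int\frac{\widehat H(\xi,y)}{\lambda_0+D(y)}\,dy\Big|^2d\xi\bigg)^{1/2}.\]
We write $\|G\|_*$ for the norm in $L_t^2\Ec^*+L_t^1\Hc$. The following lemma says that a solution which does not grow must have a small unstable component.

\begin{lem}\label{lem:root}
For every $\delta>0$ there are a cutoff $\chi$, equal to $1$ near $u_0$, and a constant $C_\delta$ such that, for all small $r$, any solution of $\partial_th=\Ac h+G$ on $[0,r]$ satisfies
\[\Qc_r(\chi h^0)\le\delta\|h\|_{Y_r}+C_\delta\|G\|_*.\]
The same holds if the $b_{e'}$ with $e'\ne e$ are replaced by $0$.
\end{lem}

\begin{proof}
Write $G=G_1+G_2$ with $G_1\in L^2\Ec^*$ and $G_2\in L^1\Hc$. By Lemma~\ref{lem:freeze}, $H:=\chi h$ solves $\partial_tH=\Ac^0H+\partial_uS_1+S_0+\chi G_2$. Take the Fourier transform, multiply by $\exp(-\lambda_0\xi^2t)$, and integrate over $[0,r]$. The left-hand side of~\eqref{eq:key} vanishes for $\Lambda=\lambda_0\xi^2$. Since $\|\exp(-\lambda_0\xi^2t)\|_{L_t^2}\lesssim1/\xi$, we obtain
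\[\Big|\int\frac{\widehat{H^0}}{\lambda_0+D}\,dy\Big|\lesssim\exp(-\xi^2r\,\Re\lambda_0)\|\widehat{H^r}\|_\Kc+\|\widehat{S_1}\|_{L_t^2\Kc^{-1}}+\frac1\xi\|\widehat{S_0}\|_{L_t^2\Kc^{-1}}+\|\widehat{\chi G_2}\|_{L_t^1\Kc}.\]
Take the $L^2$ norm over $\xi\ge1/(2r)$ and use $\|h\|_{L_t^2\Hc}\le r^{1/2}\|h\|_{Y_r}$. This gives
\[\Qc_r(H^0)\le\big(C\rho+C_\chi r^{1/2}\big)\|h\|_{Y_r}+C_\chi\|G\|_*,\]
and it remains to choose $\rho$ small.
\end{proof}

Fix a nonzero $\psi\ge0$ in $C_c^\infty(e^\perp)$. Then $\int\psi/(\lambda_0+D)$ has positive real part. Consider
\[H_r=\Re\big(\theta_r\exp(iu/r)\big)\,\eta_r(u)\,\psi(y),\]
where $\theta_r$ is a complex constant, and $\eta_r$ is real, supported in $|u-u_0|\le1$, with $r\|\eta_r'\|_{L^2}=o(\|\eta_r\|_{L^2})$. By Plancherel's theorem, for small $r$,
\begin{equation}\label{eq:lower}
\|H_r\|\simeq|\theta_r|\|\eta_r\|_{L^2},\qquad\Qc_r(H_r)\ge c_0\|H_r\|,
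\end{equation}
where $c_0>0$ does not depend on $\theta_r,\eta_r$. For a cutoff $\eta$ equal to $1$ near $u_0$ and an integer $L\ge3$, we use the perturbation
\begin{equation}\label{eq:data}
g_r^\circ:=r^{L+1}\partial_u\big(\eta(u)\sin(u/r)\big)\psi(y).
\end{equation}
It has zero mass and tends to $0$ in $X^{L-1}$. Any neighborhood of $f_0$ thus contains $f_0+g_r^\circ$ if $L$ is large and $r$ is small.

\begin{proof}[Proof of Theorem~\ref{th:crit}(ii)]
Suppose that the equation is well-posed at $f_0$. Apply Lemma~\ref{lem:root} with $\delta=c_0/(2M)$, and take $\eta$ supported in $\{\chi=1\}$. Let $h$ be the difference of the solutions with data $f_0+g_r^\circ$ and $f_0$. By Lemma~\ref{lem:time} and~\eqref{eq:diff}, it solves $\partial_th=\Ac h+G$ on $[0,r]$ with $\|G\|_*\lesssim r^{\alpha/8}\|h\|_{Y_r}$. Then~\eqref{eq:lip} gives $\Qc_r(g_r^\circ)\le(\frac{c_0}2+o(1))\|g_r^\circ\|$. As $g_r^\circ=r^L\eta\cos(u/r)\psi+O(r^{L+1})$, this contradicts~\eqref{eq:lower}.
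\end{proof}

\section{Nonexistence of solutions}\label{sec:non}
To prove Theorem~\ref{th:non}, we must replace the assumed bound~\eqref{eq:lip} by one that every solution satisfies. Let $f_0\in\Uc$, so that $E_*=\{e_*\}$, and write $v=ue_*+y$. Let $\Ac_*$ be the operator $\Ac$ with $b_e$ replaced by $0$ for all $e\ne e_*$. The absence of imaginary zeros yields an estimate for functions that vanish at the final time.

\begin{lem}\label{lem:saddle}
There are $\rho_0,C>0$ with the following property. If $H\in Y_{\rho_0}$ solves $\partial_tH=\Ac_*H+G$, and vanishes at $t=\rho_0$ and for $|u-u_0|\ge\rho_0$, then
\[\|H\|_{Y_{\rho_0}}\le C\big(\|H^0\|+\|G\|_*\big).\]
\end{lem}

\begin{proof}
Let $q:=\Pi_{e_*}H$. Testing the equation with $H$ gives
\[\|H\|_Y\lesssim\|H^0\|+\|G\|_*+\|q'\|_{L_t^2L_u^2}.\]
Extend $H$ by zero to later times, and apply Lemma~\ref{lem:freeze} with $\chi=1$ on $|u-u_0|\le\rho/2$, where $\rho\ge2\rho_0$. Take the Laplace transform in time at $\Lambda=i\tau$, $\tau\in\R$. On this line $|\Gamma^\pm|\gtrsim1$, and $\int_\R\xi^2(|\tau|+\xi^2)^{-2}d\tau=2$. We use~\eqref{eq:key} and Plancherel's theorem for $|\xi|\ge\Xi$, treating the $L_t^1\Hc$ part of $G$ like the initial datum, and~\eqref{eq:basic} for $|\xi|\le\Xi$. As $\|H\|_{L_t^2\Hc}\le\rho_0^{1/2}\|H\|_Y$, we find
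\[\|q'\|_{L_t^2L_u^2}\le C_\rho\big(\|H^0\|+\|G\|_*\big)+\big(C\rho+C_\rho\Xi^{-1}+C_{\rho,\Xi}\,\rho_0^{1/2}\big)\|H\|_Y.\]
The last term is absorbed if we choose $\rho$, then $\Xi$, then $\rho_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:non}]
Openness was shown after Lemma~\ref{lem:gamma}. The rest of the proof has four steps.

\step1 Reduction to a family of perturbations.\\
For $n\ge2$, let $K_n$ be the set of data in $\Uc$ that have a solution satisfying~\eqref{eq:class} with $T=\alpha=\frac1n$ and $M=n$. It is closed in $\Uc$, by Lemma~\ref{lem:time} and the Arzel\`a--Ascoli theorem. It suffices to show that it has no interior point.

Suppose that $f_0$ is one. For $L$ large and all small $r$, the datum $f_0+g_r^\circ$ of~\eqref{eq:data} then has such a solution $f_0+g$. With $\beta:=\alpha/2$ and $\gamma:=\alpha/8$, Lemma~\ref{lem:time} gives
\begin{equation}\label{eq:small}
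\|g^t\|_{X^{1+\beta}}\lesssim t^\gamma+r.
\end{equation}
Fix $m:=8(L+d)$, and set
\[h:=\dd_{re_*}^mg,\qquad\rho:=r^{1/4}.\]
Implicit constants may now depend on everything except $r$. We call \emph{negligible} any quantity that is $O(r^{m/8})$.

\step2 The marginals in the other directions are negligible: for some $\tau_0>0$,
\begin{equation}\label{eq:others}
\sum_{e\ne e_*}\nu_e\int_0^{\tau_0}\|\Pi_eh\|_{H^1}^2\,dt\lesssim r^{m-d/2}.
\end{equation}
By~\eqref{eq:small}, Lemma~\ref{lem:reg} applies on a fixed interval $[0,\tau_0]$. For $e\ne e_*$, choose a unit vector $z\perp e_*$ and a number $|r'|\lesssim rn_e$ such that $r'z\cdot e=re_*\cdot e$. Then $\Pi_eh=\Pi_e\dd_{r'z}^mg$. In~\eqref{eq:data}, differences along $z$ act only on $\psi$, so $\|\dd_{r'z}^mg^0\|\lesssim|r'|^m$. By Lemma~\ref{lem:reg} and~\eqref{eq:basic}, each of the $O(r^{-d/2})$ terms with $n_e\le r^{-1/2}$ is $O(r^m)$. The other terms are $O(\nu_e)$, and their sum is smaller than any power of $r$.

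\step3 The localized equation.\\
For $j\ge0$, let $\Omega_j:=\{|u-u_0|\le8^j\rho\}$ and
\[N_j^2:=\sup_{t\le8^jr}\int_{\Omega_j}\frac{|h|^2}w+\sum_e\nu_e\int_0^{8^jr}\!\int_{\Omega_j}W_e\frac{|\partial_eh|^2}w.\]
Let $\theta(t)$ and $\chi(u)$ be standard cutoffs, equal to $1$ on $[0,8^jr]$ and on $\Omega_j$, and supported in the doubled sets. We claim that $H_j:=\theta\chi h$ solves
\begin{equation}\label{eq:local}
\partial_tH_j=\Ac_*H_j+G_j,\qquad\|G_j\|_*\lesssim r^\gamma N_{j+1}+r^{m/8}.
\end{equation}
Time norms are taken over the support of $\theta$. We repeatedly use
\begin{equation}\label{eq:short}
\rho^{-1}\|h\mathbf 1_{\Omega_{j+1}}\|_{L_t^2\Hc}\lesssim r^{1/4}N_{j+1}.
\end{equation}

We first localize the Hilbert transform of $q:=\Pi_{e_*}h$. Let $\tilde\chi$ be supported in $\Omega_{j+1}$ and equal to $1$ for $|u-u_0|\le5\cdot8^j\rho$. On $\Omega':=\{|u-u_0|\le4\cdot8^j\rho\}$, the function $P_\pm\partial_u((1-\tilde\chi)q)$ is a multiple of
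\[\int\frac{1-\tilde\chi(u')}{(u-u')^2}\,\dd_r^m\Pi_{e_*}g(u')\,du'.\]
Moving the differences onto the kernel shows that this is $O(r^m\rho^{-m-1})$, hence negligible. On the other hand, $\|(\tilde\chi q)'\|_{L_t^2L_u^2}\lesssim N_{j+1}$. Together with~\eqref{eq:others}, this proves
\begin{equation}\label{eq:U}
\big\|\,\tn{U[h]\mathbf 1_{\Omega'}}\,\big\|_{L_t^2}\lesssim N_{j+1}+r^{m/8}.
\end{equation}

Let $\mathbf F_*h$ be the flux of $\Ac_*h$. Applying $\dd_{re_*}^m$ to~\eqref{eq:LB2}, we get
\[\partial_th=\dv(\mathbf F_*h+\mathbf R),\qquad\mathbf R=\sum_e\nu_eW_ewR_e\,e,\]
where $R$ collects the remainders of Lemma~\ref{lem:chain}, the terms of~\eqref{eq:Fprime} that involve $\Pi_eh$ with $e\ne e_*$, and the other lower-order terms. The first group is controlled by~\eqref{eq:small} and~\eqref{eq:U}, since $\rho^\beta=r^\gamma$. The second is controlled by~\eqref{eq:others} and the third by~\eqref{eq:short}. Thus
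\[\big\|\,\tn{R\mathbf 1_{\operatorname{supp}\chi}}\,\big\|_{L_t^2}\lesssim r^\gamma N_{j+1}+r^{m/8}.\]
The source in~\eqref{eq:local} is
\[G_j=\theta\Div(\chi R)+\theta\dv\big(\chi\mathbf F_*h-\mathbf F_*(\chi h)\big)-\theta\chi'\,e_*\cdot(\mathbf F_*h+\mathbf R)+\theta'\chi h.\]
We have just bounded the first term in $L_t^2\Ec^*$. Up to negligible errors, each of the other three is $\lesssim r^{1/4}N_{j+1}$, as we now check.
\begin{enumerate}[$\bullet$]
\item The second term involves only $\chi'h$, $[\chi,P_\pm\partial_u](\tilde\chi q)$, and $\chi P_\pm\partial_u((1-\tilde\chi)q)$. It is bounded in $L_t^2\Ec^*$ by~\eqref{eq:comm} and~\eqref{eq:short}.
\item The third is $\lesssim\rho^{-1}(N_{j+1}+r^{m/8})$ in $L_t^2\Hc$ by~\eqref{eq:U}. Passing to $L_t^1\Hc$ gains a factor $r^{1/2}$.
\item For the fourth, split $\chi h$ at frequency $|\xi|=r^{-3/4}$. Below this frequency, moving the differences onto $\chi\exp(-i\xi u)$ gives $\|\widehat{\chi h}(\xi)\|_\Kc\lesssim r^{m/4}\rho$. As the $\Ec$ norm controls $\partial_u$ on the strip $|u-u_0|\le1$, we get
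\[\|\chi h\|_{\Ec^*}\lesssim r^{3/4}\|\chi h\|+r^{m/4-1/8}.\]
It remains to multiply by $\|\theta'\|_{L^2}\lesssim r^{-1/2}$.
\end{enumerate}

\step4 Conclusion.\\
For small $r$ we have
\[H_j^0=r^L\,\Re\big((\exp(i)-1)^m\exp(iu/r)\big)\,\chi(u)\,\psi(y),\]
so~\eqref{eq:lower} applies and $\|H_j^0\|\simeq r^{L+1/8}$. Lemma~\ref{lem:saddle} and~\eqref{eq:local} yield
\[N_j\lesssim r^{L+1/8}+r^\gamma N_{j+1}.\]
Also $N_j\lesssim1$ by~\eqref{eq:class}. Iterating a number of times that does not depend on $r$, we deduce $N_1\lesssim r^{L+1/8}$, and therefore $\|G_0\|_*=o(\|H_0^0\|)$. Lemmas~\ref{lem:root} and~\ref{lem:saddle}, applied to $H_0$, now give for every $\delta>0$
\[\Qc_r(H_0^0)\le\big(C\delta+o(1)\big)\|H_0^0\|\qquad\text{as }r\to0,\]
with $C$ independent of $\delta$. This contradicts~\eqref{eq:lower}.
\end{proof}

\section{Construction of unstable data}\label{sec:ex}

\subsection{Proof of Corollary~\ref{cor:fail}}
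The last assertion follows from the others and Theorem~\ref{th:non}, since there is no solution to converge to. We construct the data in three steps.

\step1 Hot data satisfy the condition of Theorem~\ref{th:crit}(i).\\
Let $f\in X^\infty$ be a probability density with $f\simeq w$, and let $f_\Theta(v):=\Theta^{-d}f(v/\Theta)$. Its functions $\zeta_e$ are $O(\Theta^{-2})$. So $f_\Theta$ is admissible for large $\Theta$, with $a_e\simeq\nu_e$ uniformly. In Lemma~\ref{lem:gamma}, the constant $\gamma_0$ is then independent of $\Theta$ by scaling, while the second integral is $O(\Theta^{-2})$. Hence no $\Gamma_e$ vanishes.

\step2 Choice of a profile.\\
Let $f_0$ be any datum as in Theorem~\ref{th:crit}(i), and fix $e_*\in E$. There is $u_0$ with $c_{e_*}(u_0)\ne0$. Indeed, $A_{e_*}$ is strictly subharmonic, so $A_{e_*}\circ\zeta_{e_*}$ is subharmonic and nonconstant on the lower half-plane. It is $C^1$ up to the boundary and has a limit at infinity. If $c_{e_*}$ vanished identically, this function would be constant with zero gradient on $\R$, contradicting Hopf's lemma.

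The restriction $D$ of $D_{e_*}$ to $\Sigma_{e_*}(u_0)$ is not constant: it exceeds $a_{e_*}p_{e_*}(u_0)$ by~\eqref{eq:H}, and tends to this value along any ray orthogonal to no $e\ne e_*$. Thus $(1+i+D)^{-1}$ sweeps out an arc of a circle, and its real part, its imaginary part, and $1$ are linearly independent. Write $\Gamma^0:=\Gamma_{e_*}(u_0,\cdot)$. We can then choose a real $\varphi\in C_c^\infty(e_*^\perp)$ with $\int\varphi=0$ such that
\[\Psi(\lambda):=c_{e_*}(u_0)\,p_{e_*}(u_0)\int\frac\varphi{\lambda+D}\]
satisfies $\Psi(1+i)=-\Gamma^0(1+i)$.

The ratio $\Psi/\Gamma^0$ is holomorphic near $\{\Re\lambda\ge0\}$, nonconstant, and vanishes at infinity. By the maximum principle and analyticity, it is real at only countably many points of $i\R$. By the open mapping theorem, there is thus a real $K$ near $1$ such that $\Gamma^0+K\Psi$ has a zero with $\Re\lambda>0$ and none on $i\R$.

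\step3 The perturbed data.\\
Take $\eta\in C_c^\infty(\R)$ with $\eta(0)=0$ and $\eta'(0)=1$, and set
\[f_\ell:=f_0+K\ell\,\eta\big(\tfrac{u-u_0}\ell\big)\,\varphi(y).\]
Then $f_\ell\to f_0$ in $X^\sigma$ for $\sigma<1$ as $\ell\to0$, and $\Pi_{e_*}f_\ell=\Pi_{e_*}f_0$. For $e\ne e_*$, derivatives of $\Pi_e$ can be computed along a vector $z\perp e_*$ with $z\cdot e=1$ and $|z|\lesssim n_e$. Moreover, $\Sigma_e(u)$ meets the support of $f_\ell-f_0$ in a set of measure $O(\ell n_e)$. Hence
\[\|\Pi_e(f_\ell-f_0)\|_{C^2}\lesssim\ell n_e^2,\qquad\int_{\Sigma_e(u)}|\nabla(f_\ell-f_0)|\lesssim\ell n_e,\]
and both functions of $u$ are supported in a fixed interval. As $\mu_en_e^2\lesssim1$, the functions $1+\widehat V(k)\zeta_e$ converge uniformly on the lower half-plane, so $f_\ell$ is admissible for small $\ell$.

In~\eqref{eq:Gamma}, the quantities $a_e,f,D_e$ change by factors $1+o(1)$ and $c_e$ changes by $o(\mu_e\nu_e)$, uniformly. For $e\ne e_*$, the change in $J_e$ contributes $O(\mu_e\ell n_e)$. Thus the functions $\Gamma_e$ with $e\ne e_*$ converge uniformly and do not vanish for small $\ell$. On $\Sigma_{e_*}(u_0)$, the function $J_{e_*}$ is increased by $Kp_{e_*}(u_0)\varphi$, so $\Gamma_{e_*}(u_0,\cdot)$ converges uniformly to $\Gamma^0+K\Psi$. By Hurwitz's theorem, $f_\ell\in\Uc$ for small $\ell$.\qed

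\subsection{Proof of Corollary~\ref{cor:rad}}
All marginals equal $p(u)=\frac1\pi\jb u^{-2}$, and $\zeta(z)=-(z-i)^{-2}$. The zeros of the two dispersion functions are $i\pm\omega$ and $i\pm2\omega$, so $f_0$ is admissible. Constants below do not depend on $\omega$. With $e=k/|k|$ and $e'=k'/|k'|$,
\[a_ep(u)=\frac{2|k|\,\omega^4\jb u^2}{\jb{u-\omega}^2\jb{u+\omega}^2},\]
and the same formula holds for $e'$ with $k',2\omega$ in place of $k,\omega$.

Choose $u_0=\omega+o(1)$ such that $\Re(1+\omega^2\zeta(u_0))=0$. There $1+\omega^2\zeta=i\pi\omega^2p'$, which gives $c_e=-2a_e/p'$. On the line $\Sigma:=\Sigma_e(u_0)$ we thus have
\[b_e=a_ef_0\Big(3\frac{\jb{u_0}^2}{\jb v^2}-1\Big).\]
In particular $\Gamma_e(u_0,\lambda)$ is real for $\lambda\ge0$, and it tends to $1$ at infinity. By Theorem~\ref{th:crit}(ii), it suffices to show that it is negative at $\lambda=0$. Let $D^\flat:=D_e-a_ep(u_0)$. Since $\int_\Sigma b_e=a_ep(u_0)$,
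\[p(u_0)\,\Gamma_e(u_0,0)=\int_\Sigma f_0\Big(3\frac{\jb{u_0}^2}{\jb v^2}-1\Big)\frac{D^\flat}{D_e}.\]
Where $|v|\le\frac95\omega$, we have $D^\flat\lesssim\omega^2$, $D_e\gtrsim\omega^4$, and $f_0\lesssim\omega^{-3}$, so this part of the integral is $O(\omega^{-4})$. Where $|v|\ge\frac95\omega$, the bracket is at most $-\frac1{20}$ for large $\omega$. This region contains the segment $|e'\cdot v-2\omega|\le1$, on which $D^\flat\simeq D_e\simeq\omega^4$ and $f_0\simeq\omega^{-3}$. It therefore contributes at most $-c\,\omega^{-3}$, and the total is negative for large $\omega$.\qed

\end{document}
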